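\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bg}{\mathbf{g}}

\begin{document}

\title[Tracking a random walk with a mismatched polymer]
{Tracking a random walk with a mismatched directed polymer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the planted directed polymer on $\bZ^d$, $d\geq3$. A random walk
leaves a signal of strength $\epsilon$ in a field of i.i.d.\ Gaussian noise,
and an observer who believes the strength to be $\beta$ tries to recover the
walk. With the correct belief, recovery is possible above the weak disorder
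threshold $\beta_c$ of the directed polymer. We show that every
$\beta\neq\beta_c$ has a strictly larger threshold, and so does the most likely
path under the exact posterior. For $\epsilon$ slightly above $\beta_c$, an
underconfident observer therefore has a diffuse posterior, while an
overconfident one has a posterior localized on a wrong path. This confirms a
prediction of McCulloch and Nahum, for Gaussian sensors and a class of walks
that includes continuous-time simple random walk observed at integer times.
\end{abstract}

\maketitle

\section{Introduction.}

\subsection{Physical Motivation}

A particle diffuses through an array of noisy sensors. At each time the sensor
at the particle's position gives a slightly elevated reading, and the others
report pure noise. An observer who sees all the readings tries to reconstruct
the trajectory. Kim and Lamacraft \cite{KL} pointed out that the posterior law
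of the trajectory is a directed polymer in a random environment (DPRE) whose
potential is raised along the hidden path. The hidden path thus acts as a
wandering defect line, and successful tracking is the same thing as pinning.
The problem of deciding whether a hidden path is present at all was studied in
\cite{ACHZ} and \cite{BP}.

To form a posterior the observer must assume a value for the signal strength,
and this value plays the role of an inverse temperature. The observer is
\emph{Bayes-optimal} if it is correct, \emph{overconfident} if it is too large,
and \emph{underconfident} if it is too small. McCulloch and Nahum \cite{MN}
investigated the resulting two-parameter phase diagram by renormalization group
arguments and simulations. In three dimensions they predict a tracking phase, a
phase of \emph{diffuse failure} in which the posterior spreads out, and a phase
of \emph{false detection} in which it localizes in the wrong place. The three
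should meet at a multicritical point on the Bayes-optimal line. They further
predict that misspecification alone can drive the observer from the tracking
phase into either failure phase.

This last prediction does not follow from Bayes optimality, which says only that
a wrong assumption cannot lower the threshold. The same ambiguity is familiar in
spin glasses, where Nishimori's argument \cite{N} allows the ferromagnetic phase
boundary to be either vertical or re-entrant; see \cite{Pei} for recent work.
For tracking on a regular tree the prediction is in fact false, since there an
overconfident observer succeeds whenever the Bayes-optimal one does
(Remark~\ref{tree}). Our purpose is to show that on $\bZ^d$ the boundary is
strictly re-entrant on both sides of the multicritical point.

\subsection{Mathematical Formulation}

Let $d\geq3$ and let $e$ be the first coordinate vector of $\bZ^d$. Let $p$ be a
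probability on $\bZ^d$ with $\sum_x|x|^ap(x)<\infty$ for some $a>0$, and suppose
that for some $\kappa\in(0,1]$,
\begin{equation}\label{step}
  p(x+e)\,p(x-e)\geq\kappa\,p(x)^2>0\quad\text{for all }x\in\bZ^d.
\end{equation}
The main example is the time-one displacement of a continuous-time simple random
walk. Its coordinates are independent with laws proportional to Bessel functions
$I_{|k|}(s)$, and \eqref{step} follows from
$1\leq k!\,(2/s)^kI_k(s)\leq e^{s^2/4}$ for $k\geq0$. Discrete Gaussian steps
also qualify, as does any finitely supported law mixed with an arbitrarily small
multiple of one of these examples.

We write $P$ and $E$ for the law and expectation of the walk $S$ with $S_0=0$
and step law $p$. The \emph{target} $X$ is an independent copy of $S$, and the
noise $\omega=\{\omega(t,x):t\geq1,\,x\in\bZ^d\}$ is an independent field of
i.i.d.\ standard normal variables. We use $\bP$ and $\bE$ for $(X,\omega)$. At
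signal strength $\epsilon\geq0$ the readings are
\[
  Y(t,x)=\omega(t,x)+\epsilon1_{\{X_t=x\}}.
\]
An observer with assumed strength $\beta>0$ forms the \emph{polymer measure}
\[
  \frac{d\mu_n}{dP}(s)=\frac{e^{\beta H_n(s)-\beta^2n/2}}{W_n^\beta(Y)},\qquad
  H_n(s)=\sum_{t=1}^nY(t,s_t),
\]
where the \emph{partition function} $W_n^\beta(Y)$ is the normalizing constant.
When $\beta=\epsilon$, $\mu_n$ is the conditional law of $X$ given the readings
up to time $n$. The \emph{free energy}, the \emph{accuracy} and the
\emph{self-overlap} are
\begin{gather*}
  F_n(\beta,\epsilon)=\frac1n\bE\log W_n^\beta(Y),\qquad
  m_n(\beta,\epsilon)=\frac1n\sum_{t=1}^n\bE\,\mu_n(S_t=X_t),\\
  q_n(\beta,\epsilon)=\frac1n\sum_{t=1}^n\bE\sum_x\mu_n(S_t=x)^2 .
\end{gather*}
The accuracy is nondecreasing in $\epsilon$ (Section~\ref{derivs}), and we
define the \emph{tracking threshold}
\[
  \epsilon_c(\beta)=\sup\{\epsilon\geq0:\ m_n(\beta,\epsilon)\to0\}.
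\]

For $\epsilon=0$ this is the usual DPRE. We use the following known facts about
it. The limit $f(\beta)=\lim_nF_n(\beta,0)\leq0$ exists, and there is a
$\beta_c\in(0,\infty]$ such that
\begin{itemize}
\item[(P1)] for $\beta<\beta_c$ the martingale $W_n^\beta(\omega)$ has an a.s.\
positive limit;
\item[(P2)] $f(\beta)<0$ if and only if $\beta>\beta_c$.
\end{itemize}
The two thresholds implicit here were introduced by Comets and Yoshida
\cite{CY}. Their equality, for any walk with a finite moment of positive order,
is a theorem of Junk and Lacoin (\cite{JL}, Theorem 2.1). The positivity of
$\beta_c$ is the classical second moment bound. It holds because the difference
of two independent copies of $S$ is transient, and this is our only use of
$d\geq3$.

Our first result locates the multicritical point. It is essentially a
translation of (P1) and (P2), since the law of $Y$ is the size-biased
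environment of the DPRE, as noted in \cite{MN}.

\begin{theorem}\label{bayes}
We have $\beta_c<\infty$. If $\beta\leq\epsilon$ and $\beta\epsilon>\beta_c^2$,
then $\liminf_nm_n(\beta,\epsilon)>0$. For every $\beta>0$,
\[
  \beta_c\leq\epsilon_c(\beta)\leq\max(\beta,\beta_c^2/\beta).
\]
In particular $\epsilon_c(\beta_c)=\beta_c$.
\end{theorem}

It is harder to show that an observer fails when $\epsilon>\beta_c$. The
readings then carry information at a positive rate, so they cannot be treated as
a negligible perturbation of pure noise. An annealed bound works for very
small $\beta$, but for $\beta>\beta_c$ it is off by a positive amount even
without a target. We know of no earlier proof that an overconfident observer
ever fails when tracking is possible. Our main result shows that any fixed
error does raise the threshold.

\begin{theorem}\label{main}
For every $\beta\neq\beta_c$ we have $\epsilon_c(\beta)>\beta_c$. More
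precisely, there is a $K=K(p)$ such that for $0<\theta\leq\beta_c/2$,
\begin{equation}\label{strict}
  \epsilon_c(\beta)\geq\beta_c+e^{-K/\theta^2}\quad\text{whenever }
  |\beta-\beta_c|\geq\theta.
\end{equation}
Further, for $\epsilon<\beta_c+e^{-K/\theta^2}$:
\begin{itemize}
\item[(i)] if $\beta<\beta_c-\theta$, then $m_n(\beta,\epsilon)\to0$ and
$q_n(\beta,\epsilon)\to0$;
\item[(ii)] if $\beta>\beta_c+\theta$, then $m_n(\beta,\epsilon)\to0$ and
$\liminf_nq_n(\beta,\epsilon)>0$.
\end{itemize}
\end{theorem}

Thus when $\epsilon$ is slightly above $\beta_c$, one meets diffuse failure,
tracking and false detection by varying $\beta$ alone. The set of $\beta$ for
which tracking succeeds shrinks to the point $\beta_c$ as
$\epsilon\downarrow\beta_c$.

The same method applies to the \emph{Viterbi path} $\hat S$, which is the most
likely path of length $n$ under the exact posterior.

\begin{theorem}\label{viterbi}
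There is a $\delta>0$ such that for $\beta_c<\epsilon<\beta_c+\delta$,
\[
  \lim_{n\to\infty}\frac1n\sum_{t=1}^n\bP(\hat S_t=X_t)=0 .
\]
\end{theorem}

In this range a random sample from the posterior tracks the target, by
Theorem~\ref{bayes}, while the mode of the posterior does not.

The simulations in \cite{MN} use binary sensors and a lazy nearest-neighbor
walk. Our proof does not cover that version. It needs readings that are
unbounded below, and \eqref{step} excludes steps of bounded range. It also
leaves open the prediction of \cite{MN} that an overconfident observer can fail
in $d=2$, where $\beta_c=0$.

\begin{remark}\label{tree}
On the tree with branching number $b$ one has $\beta_c=\sqrt{2\log b}$, and
$f(\beta)=\beta\beta_c-\log b-\beta^2/2$ for $\beta\geq\beta_c$ \cite{BPP}. The
true path alone contributes $\beta\epsilon-\log b-\beta^2/2$ to the free energy.
So every observer with $\beta\geq\beta_c$ tracks as soon as $\epsilon>\beta_c$.
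The lattice differs because a path can step around a site and return to its
course; see Lemma~\ref{bypass}.
\end{remark}

\section{Proof of Theorem~\ref{bayes}: The Bayes-Optimal Line}

\subsection{Derivatives of the Free Energy}\label{derivs}

The variable $\log W_n^\beta(Y)$ is integrable. Indeed
$\bE W_n^\beta(Y)\leq e^{\beta\epsilon n}$, and the constant path gives an
integrable lower bound. Differentiation and Gaussian integration by parts, as in
\cite{CH}, yield
\begin{equation}\label{ibp}
  \partial_\epsilon F_n=\beta m_n,\qquad
  \partial_\beta F_n=\epsilon m_n-\beta q_n .
\end{equation}
Hence $F_n$ is locally Lipschitz, uniformly in $n$. By H\"older's inequality
$F_n$ is convex in $\epsilon$, and $F_n+\beta^2/2$ is convex in $\beta$. So
$m_n$ is nondecreasing in $\epsilon$, and for $0\leq\epsilon<\epsilon'$,
\begin{equation}\label{sandwich}
  \beta(\epsilon'-\epsilon)\,m_n(\beta,\epsilon)
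  \leq F_n(\beta,\epsilon')-F_n(\beta,0)
  \leq\beta\epsilon'\,m_n(\beta,\epsilon').
\end{equation}
It also follows from \eqref{ibp} that for fixed $v>0$,
\begin{equation}\label{hyperbola}
  \frac{d}{d\beta}F_n(\beta,v/\beta)=-\beta q_n(\beta,v/\beta)\leq0 .
\end{equation}

\subsection{Relative Entropy}

Let $Q$ be the law of $\omega$ restricted to times $1,\dots,n$. At signal
strength $\tau$, the law of the readings has density $W_n^\tau$ with respect to
$Q$. Its relative entropy is therefore
\begin{equation}\label{entropy}
  E^Q[W_n^\tau\log W_n^\tau]=nF_n(\tau,\tau)\geq0 .
\end{equation}
The next lemma is the standard passage from concentration to a transport
inequality; see \cite{BG}.

\begin{lemma}\label{transport}
Let $G$ be a $Q$-integrable function of the field which is
$\beta\sqrt n$-Lipschitz for the $\ell^2$ distance. If $Q'$ has relative entropy
$D$ with respect to $Q$, then
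\[
  E^{Q'}G-E^QG\leq\beta\sqrt{2nD}.
\]
\end{lemma}

\begin{proof}
Gaussian concentration gives $\log E^Qe^{s(G-E^QG)}\leq s^2\beta^2n/2$. (For
countably many coordinates, condition on finitely many and use Fatou's lemma.)
By the entropy inequality the left side in the lemma is at most
$D/s+s\beta^2n/2$ for every $s>0$. Now optimize over $s$.
\end{proof}

A path visits $n$ sites, so the lemma applies to $G=\log W_n^\beta$. With
\eqref{entropy} it gives
\begin{equation}\label{weak}
  F_n(\beta,\tau)-F_n(\beta,0)\leq\beta\sqrt{2F_n(\tau,\tau)} .
\end{equation}

\begin{lemma}\label{rate}
We have $\beta_c<\infty$. If $\tau\leq\beta_c$ then $F_n(\tau,\tau)\to0$, and if
$\tau>\beta_c$ then $\liminf_nF_n(\tau,\tau)>0$.
\end{lemma}

\begin{proof}
Let $\tau<\beta_c$, and write $W_n=W_n^\tau(\omega)$ and $W_\infty$ for its
limit. Let $\mathcal F_k$ be generated by the noise up to time $k$. Decomposing
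paths at time $k$ and using Fatou's lemma, we get
$\bE[W_\infty\mid\mathcal F_k]\geq W_k\,\bE W_\infty$. By (P1), $(W_n)$ is
therefore uniformly integrable. For $A\geq1$,
\[
  \log W_n\leq\log A+\tau^2n1_{\{W_n>A\}}+W_ne^{-\tau^2n}.
\]
Since $\bE W_n^2\leq e^{\tau^2n}$, it follows from \eqref{entropy} that
\[
  nF_n(\tau,\tau)\leq\log A+\tau^2n\,\bE[W_n;W_n>A]+1 .
\]
Letting $n\to\infty$ and then $A\to\infty$ shows that $F_n(\tau,\tau)\to0$.

The moment assumption implies that $h(p)=-\sum_xp(x)\log p(x)$ is finite.
Keeping only the path $S=X$ gives $F_n(\tau,\tau)\geq\tau^2/2-h(p)$, so
$\beta_c^2\leq2h(p)$. The case $\tau=\beta_c$ now follows from the uniform
Lipschitz property.

If $\tau>\beta_c$, then \eqref{entropy}, \eqref{weak} and (P2) give
\[
  \tau\sqrt{2F_n(\tau,\tau)}\geq-F_n(\tau,0)\to|f(\tau)|>0. \qedhere
\]
\end{proof}

\subsection{Bounds on the Threshold}

By \eqref{weak} and Lemma~\ref{rate}, $F_n(\beta,\beta_c)-F_n(\beta,0)\to0$ for
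every $\beta$. Then \eqref{sandwich} shows that $\epsilon_c(\beta)\geq\beta_c$.

Suppose next that $\beta\leq\epsilon$ and
$\tau=\sqrt{\beta\epsilon}>\beta_c$. Then $\beta\leq\tau$, so
$F_n(\beta,\epsilon)\geq F_n(\tau,\tau)$ by \eqref{hyperbola}. Also
$F_n(\beta,0)\leq0$ by Jensen's inequality. Hence \eqref{sandwich} gives
$\tau^2m_n(\beta,\epsilon)\geq F_n(\tau,\tau)$, and Lemma~\ref{rate} shows that
$\liminf_nm_n(\beta,\epsilon)>0$. The upper bound on $\epsilon_c(\beta)$
follows, and Theorem~\ref{bayes} is proved.

\section{Proof of Theorem~\ref{main}}

\subsection{Proof Outline}

We improve \eqref{weak}. When $\beta\neq\tau$, the signal strength on its left
side can be raised to $\tau+\delta$ without changing the right side. To see this
we let the reading at the target have a non-Gaussian density $g$. We choose $g$
to be at least as attractive to the $\beta$-polymer as a Gaussian signal of
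strength $\tau+\delta$, and yet no more informative than a Gaussian signal of
strength $\tau$.

There is room for this because the two quantities respond differently to very
low readings. Suppose the reading at the target is near $-M$. The polymer can
step around that site, so its sensitivity to the exact value is smaller than at
a typical reading by a factor of about $e^{-\beta M}$. For the relative entropy
the factor is about $e^{-\tau M}$. If $\beta>\tau$, we push such readings
further down, which destroys information at almost no cost to the polymer, and we
spend the saving on a larger mean. If $\beta<\tau$ we do the reverse. Both
comparisons are made one time step at a time.

Moitra, Perry and Wein \cite{MPW} showed for community detection that a change
which helps a class of algorithms can reduce the available information, and
used this to separate thresholds. Our argument follows the same logic. The
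comparison of two responses by a local modification of paths goes back to
Aizenman and Grimmett \cite{AG}.

\subsection{Further Preliminaries}\label{prelim}

Let $\varphi_u$ be the normal density with mean $u$ and variance one, and let
$\varphi=\varphi_0$. A \emph{weight of rate} $\lambda>0$ is a function
$w(y)=Ar(y)e^{\lambda y}$, where $A>0$ and $r$ is continuously differentiable
with
\begin{equation}\label{weight}
  \tfrac12\leq r\leq2,\qquad|r'|\leq\lambda/4 .
\end{equation}
A \emph{signal} is a probability density $g$ for which $g/\varphi$ is a weight.

Let $\bg=(g_1,\dots,g_n)$ be a vector of signals. Under $\bP_\bg$ the target $X$
has law $P$. Given $X$, the readings are independent, $Y(t,X_t)$ has density
$g_t$, and all other readings are standard normal. For weights $w_1,\dots,w_n$
put
\[
  Z=E\Big[\prod_{t=1}^nw_t(Y(t,S_t))\Big].
\]
As in Section~\ref{derivs}, $\log Z$ is integrable under $\bP_\bg$. Two choices
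of weights will be used.
\begin{itemize}
\item If $w_t(y)=e^{\beta y-\beta^2/2}$, then $Z=W_n^\beta$.
\item If $w_t=g_t/\varphi$, then $Z$ is the density of the readings with respect
to $Q$. We denote it by $Z_\bg$, and we write $D(\bg)=\bE_\bg\log Z_\bg$ for the
relative entropy.
\end{itemize}

Fix a time $t\leq n$ and write $Z=\sum_xc_x\,w_t(Y(t,x))$. The coefficients
$c_x>0$ depend only on the readings at other times. Define
\begin{align*}
  \Psi(y)&=\bE_\bg\log\Big(c_{X_t}w_t(y)+\sum_{x\neq X_t}c_xw_t(Y(t,x))\Big),\\
  \pi_\lambda(y)&=\bE_\bg\bigg[\frac{c_{X_t}e^{\lambda y}}
  {c_{X_t}e^{\lambda y}+\sum_{x\neq X_t}c_xe^{\lambda Y(t,x)}}\bigg].
\end{align*}
With the weights held fixed, neither function depends on $g_t$. Since $Y(t,X_t)$
is independent of $X$ and of the other readings,
\begin{equation}\label{linear}
  \bE_\bg\log Z=\int\Psi g_t .
\end{equation}

\begin{lemma}\label{response}
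The function $\pi_\lambda$ is nondecreasing, and
\begin{equation}\label{trivial}
  \min(1,e^{\lambda y})\,\pi_\lambda(0)\leq\pi_\lambda(y)
  \leq\max(1,e^{\lambda y})\,\pi_\lambda(0).
\end{equation}
If $w_t$ has rate $\lambda$, then
\begin{equation}\label{slope}
  \frac\lambda8\,\pi_\lambda\leq\Psi'\leq6\lambda\,\pi_\lambda .
\end{equation}
If $w_t(y)=Ae^{\lambda y}$, then $\Psi'=\lambda\pi_\lambda$.
\end{lemma}

\begin{proof}
The ratio in the definition of $\pi_\lambda$ is increasing in $y$, and it becomes
decreasing after division by $e^{\lambda y}$. This gives \eqref{trivial}.

The derivative $\Psi'(y)$ equals $(\log w_t)'(y)$ times the expectation of the
same ratio with $w_t$ in place of the exponential. By \eqref{weight}, the first
factor lies in $[\lambda/2,3\lambda/2]$ and the second in
$[\pi_\lambda(y)/4,4\pi_\lambda(y)]$. For a pure exponential the two factors are
$\lambda$ and $\pi_\lambda(y)$.
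\end{proof}

The relative entropy is not linear in $g_t$, but the following one-sided version
of \eqref{linear} is enough.

\begin{lemma}\label{onestep}
Suppose $\bg$ and $\tilde\bg$ differ only at time $t$, and let $\Psi$ be formed
with the weights $w_s=g_s/\varphi$, $1\leq s\leq n$. Then
\[
  D(\bg)-D(\tilde\bg)\leq\int\Psi\,(g_t-\tilde g_t).
\]
\end{lemma}

\begin{proof}
Relative entropy is nonnegative, so
$D(\tilde\bg)\geq\bE_{\tilde\bg}\log Z_\bg$. Now apply \eqref{linear} to
$Z=Z_\bg$ under both $\bP_\bg$ and $\bP_{\tilde\bg}$.
\end{proof}

\subsection{Stepping Around a Low Reading}

The next lemma shows that the lower bound in \eqref{trivial} is sharp up to a
constant. The constant does not depend on $n$, on $t$, or on the signals and
weights at other times.

\begin{lemma}\label{bypass}
For $0<b\leq\lambda$ and $M>0$,
\[
  \pi_\lambda(-M)\leq\frac9\kappa\,e^{b^2/2-bM}\,\pi_\lambda(0).
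\]
\end{lemma}

\begin{proof}
By the Markov property, $c_x=u(x)v(x)$ with
\[
  u(x)=\sum_zA(z)\,p(x-z),\qquad v(x)=\sum_zp(z-x)\,B(z).
\]
Here $A$ and $B$ are nonnegative functions determined by the readings before and
after time $t$, with $A=\delta_0$ if $t=1$ and $B\equiv1$ if $t=n$. The
Cauchy--Schwarz inequality and \eqref{step} give
$u(x+e)u(x-e)\geq\kappa u(x)^2$, and the same holds for $v$. Hence
\begin{equation}\label{neighbor}
  \max(c_{x+e},c_{x-e})\geq\kappa\,c_x .
\end{equation}

Condition on $X$ and on the readings at times other than $t$, and choose
$x'\in\{X_t\pm e\}$ with $c_{x'}\geq\kappa c_{X_t}$. Condition further on
$Y(t,x)$ for $x\neq X_t,x'$. The variable $\zeta=Y(t,x')$ is still standard
normal, and the ratio in the definition of $\pi_\lambda(y)$ equals $h(y,\zeta)$,
where
\[
  h(y,z)=\frac1{1+ce^{\lambda(z-y)}+Re^{-\lambda y}}
\]
for some constants $c\geq\kappa$ and $R\geq0$. Let $J=\int h(0,z)\varphi(z)\,dz$.
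It suffices to prove that
\begin{equation}\label{conditional}
  \int h(-M,z)\varphi(z)\,dz\leq\frac9\kappa\,e^{b^2/2-bM}J .
\end{equation}

For $z\leq-M$ we have $h(-M,z)\leq h(0,z+M)$ and
$\varphi(z)\leq e^{-M^2/2}\varphi(z+M)$. So this range contributes at most
$e^{-M^2/2}J\leq e^{b^2/2-bM}J$.

For $z>-M$ put $s=M+\min(z,0)$, which lies in $(0,M]$. Then
\[
  h(-M,z)\leq\frac{e^{-\lambda s}}{c+R}\leq\frac{e^{-bs}}{c+R}.
\]
So this range contributes at most $e^{-bM}(1+e^{b^2/2})/(c+R)$. On the other
hand, restricting the integral $J$ to $z\leq0$ and using $c\geq\kappa$ gives
\[
  J\geq\frac1{2(1+c+R)}\geq\frac\kappa{4(c+R)} .
\]
The second contribution is therefore at most $8\kappa^{-1}e^{b^2/2-bM}J$, and
\eqref{conditional} follows.
\end{proof}

\subsection{The Modified Signal}\label{modified}

We can now prove the improvement of \eqref{weak}.

\begin{proposition}\label{compare}
For every $\tau>0$ there is a $K=K(\tau,\kappa)$ with the following property. If
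$0<\theta\leq\tau/2$ and $|\beta-\tau|\geq\theta$, then for all $n$,
\[
  F_n\big(\beta,\tau+e^{-K/\theta^2}\big)-F_n(\beta,0)
  \leq\beta\sqrt{2F_n(\tau,\tau)} .
\]
\end{proposition}

\begin{proof}
Fix a smooth probability density $\psi$ supported in $[-1,0]$, and let
$\psi_M(y)=\psi(y+M)$. Put
\[
  K_0=1+e^{6\tau^2},\qquad K_1=9e^{2\tau^2}/\kappa .
\]
Lemmas~\ref{response} and \ref{bypass} give four estimates:
\begin{alignat}{2}
  \int\pi_\lambda\varphi_u&\geq\tfrac12\pi_\lambda(0)
    &\qquad&\text{for }u\geq0,\label{e1}\\
  \int\pi_\lambda\varphi_u&\leq K_0\,\pi_\lambda(0)
    &&\text{for }u,\lambda\leq2\tau,\label{e2}\\
  \int\pi_\lambda\psi_M&\geq e^{-\lambda(M+1)}\pi_\lambda(0),&&\label{e3}\\
  \int\pi_\lambda\psi_M&\leq K_1e^{-bM}\pi_\lambda(0)
    &&\text{for }0<b\leq\min(\lambda,2\tau).\label{e4}
\end{alignat}
We will also use the identities
\begin{equation}\label{parts}
  \int\Psi(\varphi_{u_2}-\varphi_{u_1})
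  =\int_{u_1}^{u_2}\Big(\int\Psi'\varphi_u\Big)du,\qquad
  \int\Psi\psi_M'=-\int\Psi'\psi_M .
\end{equation}

Define $M$ by
\begin{equation}\label{chooseM}
  e^{\theta M/4}=96\,(K_0e^{2\tau}+K_1).
\end{equation}
Let $M_1=M+1+2\tau$ and $\eta=K_2e^{-M_1^2}$, where $K_2=K_2(\tau)\leq1/4$ is a
small positive constant. Since $M\geq1/\theta$, we have $\eta\leq\theta/4$.
Suppose $|\lambda-\tau|\leq\theta/2$. On the support of $\psi_M$, both
$1/\varphi_\lambda$ and its derivative are bounded in absolute value by a
universal multiple of $e^{M_1^2}$. So if $K_2$ is small enough, the functions
$r=1\pm\eta\psi_M'/\varphi_\lambda$ satisfy \eqref{weight}. Thus
$\varphi_\lambda\pm\eta\psi_M'$ are signals of rate $\lambda$.

We will choose one such signal $g$, and a number
$\delta\in[\eta e^{-2\tau M},\eta]$, so that the following two inequalities hold
for every $t$, whatever the signals and weights at the other times:
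\begin{alignat}{2}
  \int\Psi\,(g-\varphi_{\tau+\delta})&\geq0
    &\qquad&\text{when }w_t(y)=e^{\beta y-\beta^2/2},\label{goal1}\\
  \int\Psi\,(g-\varphi_\tau)&\leq0&&\text{when }w_t=g/\varphi.\label{goal2}
\end{alignat}

\smallskip\noindent
\emph{Case 1: $\beta\geq\tau+\theta$.} Take
\[
  \delta=\eta e^{-(\tau+3\theta/4)M},\qquad\lambda=\tau+2\delta,\qquad
  g=\varphi_\lambda+\eta\psi_M' .
\]
Note that $\lambda\leq\tau+\theta/2$. In \eqref{goal1} we have
$\Psi'=\beta\pi_\beta$. By \eqref{parts}, \eqref{e1}, and \eqref{e4} with
$b=\tau+\theta$,
\begin{align*}
  \int\Psi\,(g-\varphi_{\tau+\delta})
  &\geq\beta\pi_\beta(0)\Big(\frac\delta2-K_1\eta e^{-(\tau+\theta)M}\Big)\\
  &=\beta\pi_\beta(0)\,\delta\Big(\frac12-K_1e^{-\theta M/4}\Big).
\end{align*}
For \eqref{goal2} we use \eqref{parts}, \eqref{slope}, \eqref{e2} and
\eqref{e3}:
\begin{align*}
  \int\Psi\,(g-\varphi_\tau)
  &\leq\lambda\pi_\lambda(0)\Big(12K_0\delta-\frac\eta8e^{-\lambda(M+1)}\Big)\\
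  &\leq\lambda\pi_\lambda(0)\,\delta
   \Big(12K_0-\frac18e^{-2\tau}e^{\theta M/4}\Big).
\end{align*}
By \eqref{chooseM}, both bounds have the required sign.

\smallskip\noindent
\emph{Case 2: $\beta\leq\tau-\theta$.} Take
\[
  \delta=\eta e^{-(\tau-3\theta/4)M},\qquad\lambda=\tau-\delta,\qquad
  g=\varphi_\lambda-\eta\psi_M' .
\]
Now $\lambda\geq\tau-\theta/2$. For \eqref{goal1}, by \eqref{parts}, \eqref{e2}
and \eqref{e3},
\begin{align*}
  \int\Psi\,(g-\varphi_{\tau+\delta})
  &\geq\beta\pi_\beta(0)\big(\eta e^{-\beta(M+1)}-2K_0\delta\big)\\
  &\geq\beta\pi_\beta(0)\,\delta\big(e^{-\tau}e^{\theta M/4}-2K_0\big).
\end{align*}
For \eqref{goal2} we use \eqref{parts}, \eqref{slope}, \eqref{e1}, and
\eqref{e4} with $b=\tau-\theta/2$:
\begin{align*}
  \int\Psi\,(g-\varphi_\tau)
  &\leq\lambda\pi_\lambda(0)
   \Big(6K_1\eta e^{-(\tau-\theta/2)M}-\frac\delta{16}\Big)\\
  &=\lambda\pi_\lambda(0)\,\delta\Big(6K_1e^{-\theta M/4}-\frac1{16}\Big).
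\end{align*}
Again \eqref{chooseM} gives the required signs.

\smallskip
In either case let $\bg=(g,\dots,g)$. Start with the signal
$\varphi_{\tau+\delta}$ at all times, and replace it by $g$ at times
$1,2,\dots,n$ in turn. By \eqref{linear} and \eqref{goal1}, no replacement
decreases the expectation of $\log W_n^\beta$. Therefore
\[
  nF_n(\beta,\tau+\delta)\leq\bE_\bg\log W_n^\beta .
\]
Next start with $\varphi_\tau$ at all times and make the same replacements. By
Lemma~\ref{onestep} and \eqref{goal2}, no replacement increases the relative
entropy. With \eqref{entropy} this gives
\[
  D(\bg)\leq nF_n(\tau,\tau).
\]
Applying Lemma~\ref{transport} to the law of the readings under $\bP_\bg$, we
obtain
\[
  nF_n(\beta,\tau+\delta)-nF_n(\beta,0)\leq\beta\sqrt{2nD(\bg)}
  \leq\beta n\sqrt{2F_n(\tau,\tau)} .
\]
Finally, $M$ is a constant multiple of $1/\theta$ and $\theta\leq\tau/2$, so
$\delta\geq\eta e^{-2\tau M}\geq e^{-K/\theta^2}$ for some $K=K(\tau,\kappa)$.
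Since $F_n$ is nondecreasing in $\epsilon$, the proposition follows.
\end{proof}

\subsection{The Self-Overlap Without a Target}

To tell the two kinds of failure apart we need a property of the ordinary DPRE.
For the nearest-neighbor walk it is due to Li, Sun, Wei and Zhang (\cite{LSWZ},
Proposition 3.1), who use a convexity argument of Junk \cite{J}. We give a
version of their proof for our walks. The one-sided derivatives $f'_\pm$ exist
because $f(\beta)+\beta^2/2$ is convex.

\begin{lemma}\label{slopef}
If $\beta>\beta_c$, then $f'_+(\beta)<0$.
\end{lemma}

\begin{proof}
Take $\epsilon=0$, and let $G_n=nF_n(\beta,0)$ and $G_0=0$. Fix $t\leq n$. Let
$W^{(t)}$ be the partition function with the factor at time $t$ removed, and let
$\rho$ be the law of $S_t$ under the corresponding polymer measure. Conditioning
on the $t$-th step of $S$ writes $W^{(t)}$ as an average of variables distributed
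like $W_{n-1}^\beta$. So $\bE\log W^{(t)}\geq G_{n-1}$ by Jensen's inequality.

For $0\leq b\leq\beta$ put
\[
  \xi_x=e^{b\omega(t,x)-b^2/2},\qquad U_b=\sum_x\rho(x)\xi_x,\qquad
  R(b)=\bE\sum_x\frac{\rho(x)^2\xi_x^2}{U_b^2}.
\]
Then $W_n^\beta=W^{(t)}U_\beta$, and $R(\beta)=\bE\sum_x\mu_n(S_t=x)^2$.
Integration by parts gives $-\bE\log U_\beta=\int_0^\beta bR(b)\,db$.

Condition on $\rho$. By Jensen's inequality $\bE U_b^2\leq e^{b^2}$ and
$\bE U_b^{-4}\leq e^{10b^2}$. Since $\bE\xi_x=1$ and $\bE\xi_x^4=e^{6b^2}$, the
Cauchy--Schwarz inequality yields
\[
  e^{-b^2}\leq\bE[\xi_x^2U_b^{-2}]\leq e^{8b^2}.
\]
Hence $R(b)\leq e^{9\beta^2}R(\beta)$, and
\[
  G_{n-1}-G_n\leq-\bE\log U_\beta\leq\tfrac12\beta^2e^{9\beta^2}R(\beta).
\]
Averaging over $t$ and using \eqref{ibp}, we get
\[
  \partial_\beta F_n(\beta,0)\leq k(\beta)(G_n-G_{n-1}),\qquad
  k(\beta)=2e^{-9\beta^2}/\beta .
\]
Average this over $n\leq N$, integrate over $[\beta,\beta+h]$, and let
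$N\to\infty$. The result is
$f(\beta+h)-f(\beta)\leq\int_\beta^{\beta+h}k(b)f(b)\,db$. Therefore
$f'_+(\beta)\leq k(\beta)f(\beta)$, which is negative by (P2).
\end{proof}

\subsection{Final Steps}

Apply Proposition~\ref{compare} with $\tau=\beta_c$, and put
$\epsilon_1=\beta_c+e^{-K/\theta^2}$. By Lemma~\ref{rate},
\begin{equation}\label{nogain}
  F_n(\beta,\epsilon_1)-F_n(\beta,0)\to0\quad\text{whenever }
  |\beta-\beta_c|\geq\theta .
\end{equation}
By \eqref{sandwich}, $m_n(\beta,\epsilon)\to0$ for all such $\beta$ and all
$\epsilon<\epsilon_1$. This proves \eqref{strict}.

Now fix $\epsilon<\epsilon_1$ and $|\beta-\beta_c|>\theta$. By \eqref{nogain} and
monotonicity in $\epsilon$, we have $F_n(b,\epsilon)\to f(b)$ for all $b$ in a
neighborhood of $\beta$. The functions $F_n(b,\epsilon)+b^2/2$ are convex in $b$,
so every limit point of $\partial_\beta F_n(\beta,\epsilon)$ lies in
$[f'_-(\beta),f'_+(\beta)]$. Since $m_n\to0$, \eqref{ibp} gives
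\[
  -\frac{f'_+(\beta)}\beta\leq\liminf_nq_n(\beta,\epsilon)
  \leq\limsup_nq_n(\beta,\epsilon)\leq-\frac{f'_-(\beta)}\beta .
\]
If $\beta<\beta_c$, then $f$ vanishes near $\beta$ by (P2), and (i) follows. If
$\beta>\beta_c$, then (ii) follows from Lemma~\ref{slopef}. This completes the
proof of Theorem~\ref{main}.

\begin{remark}
The proof of \eqref{goal1} involves the step law only through \eqref{step}, and
the same is true of \eqref{goal2}. So \eqref{strict} remains valid, with a
different $K$, if the observer also assumes a wrong step law, provided that law
satisfies \eqref{step}.
\end{remark}

\section{Proof of Theorem~\ref{viterbi}.}

We indicate the changes needed in the proof of Proposition~\ref{compare}. Let
$\tau=\beta_c$ and $\theta=\tau/2$. For $\beta\geq\tau$, replace
$\log W_n^\beta$ by
\[
  V_n^\beta(Y)=\max_s\big\{\beta H_n(s)+\log P(S_1=s_1,\dots,S_n=s_n)\big\}.
\]
The maximum is attained because $W_n^\beta<\infty$, and for $\beta=\epsilon$ it
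is attained at $\hat S$. The function $V_n^\beta$ is integrable and
$\beta\sqrt n$-Lipschitz.

Fix $t$ and write $e^{V_n^\beta}=\max_xc_xe^{\beta Y(t,x)}$, where $c_x$ is now
the largest weight of a path through $(t,x)$, with the factor at time $t$
omitted. Move the position of a maximizing path at time $t$ by $\pm e$. This
changes at most two steps, so \eqref{step} gives
$c_{x+e}c_{x-e}\geq\kappa^2c_x^2$. Thus \eqref{neighbor} still holds. Define
$\Psi$ as in Section~\ref{prelim}, with a maximum in place of the sum. Then
\eqref{linear} holds for $V_n^\beta$, and $\Psi$ is Lipschitz with
$\Psi'=\beta\pi$ almost everywhere, where
\[
  \pi(y)=\bP_\bg\big(c_{X_t}e^{\beta y}>c_xe^{\beta Y(t,x)}
  \text{ for all }x\neq X_t\big).
\]
This function is nondecreasing, so it satisfies \eqref{e1}.

Next condition as in the proof of Lemma~\ref{bypass}, and let $\Phi$ be the
standard normal distribution function. The conditional probability of the event
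defining $\pi(y)$ has the form $1_{\{y>R\}}\Phi(y+k)$, where
\[
  k=\beta^{-1}\log(c_{X_t}/c_{x'})\leq k_0:=\tau^{-1}\log(1/\kappa).
\]
We have
\[
  \Phi(k-M)=\int_{-\infty}^k\varphi(z)e^{zM-M^2/2}\,dz
  \leq e^{k_0M-M^2/2}\,\Phi(k).
\]
It follows that for every $b>0$,
\[
  \pi(-M)\leq e^{(k_0+b)^2/2-bM}\,\pi(0).
\]
So after increasing $K_1$, the function $\pi$ satisfies \eqref{e4} with
$b=\tau+\theta$, for every $\beta\geq\tau$.

These are the only properties of $\pi_\beta$ used in Case 1 of
Section~\ref{modified}, and the estimate \eqref{goal2} is unchanged. Write
$Y^u(t,x)=\omega(t,x)+u1_{\{X_t=x\}}$. We conclude that there is a $\delta>0$
such that for all $\beta\geq\beta_c$,
\[
  \bE V_n^\beta(Y^{\beta_c+\delta})-\bE V_n^\beta(\omega)
  \leq\beta n\sqrt{2F_n(\beta_c,\beta_c)}=o(n).
\]
Finally let $\beta_c<\epsilon<\beta_c+\delta$ and take $\beta=\epsilon$. Using
$\hat S$ as a trial path,
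\[
  V_n^\epsilon(Y^{\beta_c+\delta})\geq V_n^\epsilon(Y^\epsilon)
  +\epsilon(\beta_c+\delta-\epsilon)\sum_{t=1}^n1_{\{\hat S_t=X_t\}} .
\]
Since $V_n^\epsilon(Y^\epsilon)\geq V_n^\epsilon(\omega)$, the expectation of the
last sum is $o(n)$. This proves Theorem~\ref{viterbi}.

\end{document}
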